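\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\nopagebreak\par\hfill{\bf Q. E. D.}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title{On the equivalence problem for algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\parskip 1.5mm

\section{Introduction}

Let $D$ and $D'$ be domains in $\C^n$, $n>1$. The problem of recognizing whether they are biholomorphic goes back to Poincar\'e \cite{Poi}. If the domains are given by polynomial inequalities, they are described by finitely many data, and one can ask for a solution in the literal sense: {\em is there an algorithm which decides whether $D$ and $D'$ are biholomorphic?} We answer this question for the following class.

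\begin{Def}\label{alg}
A domain $D\subset\C^n$ is {\bf algebraic} of degree at most $d$ if it is a connected component of $\{r<0\}$, where $r(z,\bar z)$ is a real polynomial of degree at most $d$ and $dr$ has no zero on $\partial D$. As an input of an algorithm, $D$ is given by $r$ and a point $a\in D$, both rational in the real coordinates of $\C^n$.
\end{Def}

The bounded domains of this class were studied by Diederich and Forn\ae ss. The basic fact about their maps is the following (see \cite{DF}, and Shafikov \cite{Sh} for a more general statement).

\begin{Th}\label{ext}
A biholomorphic map $D\to D'$ between bounded algebraic domains in $\C^n$, $n>1$, extends holomorphically to a neighborhood of $\overline D$.
\end{Th}

By a theorem of Webster \cite{W}, such a map is then algebraic. Without boundedness the picture changes in two ways.

{\bf Example 1.} The domain $\{|z_1|^2<1\}\subset\C^2$ has the automorphisms $(z_1,z_2)\mapsto(z_1,z_2+h(z_1))$, where $h$ is any holomorphic function on the disk. So the maps need not be algebraic, and the algebraic ones have unbounded degree.

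{\bf Example 2.} The domain $\{|z_1|^2+|z_1z_2|^2<1\}\subset\C^2$ is the preimage of the ball under the map $(z_1,z_1z_2)$. It contains the line $\{z_1=0\}$. This line is contracted to a point, while away from it the map is injective. Thus a domain may contain a whole hyperplane which bounded holomorphic functions see as a single point.

We first show that boundedness leads to a positive answer.

\begin{Th}\label{bounded}
Let $n>1$.
\begin{enumerate}
\item The graph of a biholomorphic map between bounded algebraic domains of degree at most $d$ in $\C^n$ lies in an irreducible $n$-dimensional algebraic variety of degree at most $(3d)^{n^2+2n+2}$.
\item For fixed $n$ and $d$, the data $(r,a,r',a')$ which define two biholomorphic bounded algebraic domains form a semi-algebraic set.
\item There is an algorithm which decides whether two given bounded algebraic domains are biholomorphic.
\end{enumerate}
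\end{Th}

Our main result says that in general the answer is negative. This is so already for preimages of the ball under polynomial maps, in a fixed dimension, and with one of the two domains fixed.

\begin{Th}\label{main}
There is an integer $n_0$ with the following property. For every $n\ge n_0$ there are polynomial maps $Q,Q_1,Q_2,\ldots\colon\C^n\to\C^{n-1}$ with rational coefficients, $Q_m$ being computable from $m$, such that
\begin{enumerate}
\item $D=\{\|Q\|^2<1\}$ and all $D_m=\{\|Q_m\|^2<1\}$ are pseudoconvex algebraic domains containing the origin;
\item the set of all $m$ for which $D_m$ is biholomorphic to $D$ is not recursive;
\item if $D_m$ is biholomorphic to $D$, then some holomorphic automorphism of $\C^n$ maps $D_m$ onto $D$;
\item all the boundaries $\partial D_m$ are CR-diffeomorphic to $\partial D$.
\end{enumerate}
\end{Th}

\begin{Cor}
For $n\ge n_0$, no algorithm decides whether two given pseudoconvex algebraic domains in $\C^n$ are biholomorphic.
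\end{Cor}

{\bf Remark.} The number $n_0$ depends on the size of a universal counter machine, and we do not try to make it small. The theorems say nothing about planar domains, about unbounded domains of small dimension, or about bounded domains with singular boundary.

{\bf Remark.} Theorem~\ref{bounded} is an effective form of known arguments. Zaitsev \cite{Z} carried out Webster's construction with parameters and deduced that the automorphisms of a bounded algebraic domain form a semi-algebraic family. We use this technique for two domains and keep track of the degrees. For the parametrization of CR maps by their jets see also Baouendi, Ebenfelt and Rothschild \cite{BER}.

We know of no earlier undecidability result for the equivalence of domains. The analogous question for isomorphisms of varieties was asked by Totaro, see Poonen \cite{P1,P2}. Poonen \cite{P1} proved that one cannot decide whether some automorphism moves a given point into a given subvariety, and Truong \cite{Tr} showed that the existence of an isomorphism of bounded degree can be decided. Denef and Lipshitz \cite{DL} proved undecidability results for power series solutions of linear differential equations. Rond \cite{Ron} showed that biholomorphically equivalent germs of real algebraic manifolds need not be algebraically equivalent.

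\section{Semi-algebraic sets, machines and vector fields}

Here we collect the known results needed below. We say that a subset of $\R^k$ has {\bf complexity} at most $c$ if it is a Boolean combination of sign conditions on at most $c$ real polynomials of degree at most $c$. The following theorem combines Tarski's theorem and the cylindrical decomposition (see \cite{BPR}, Chapters 5 and 11).

\begin{Th}\label{tarski}
\begin{enumerate}
\item There is an algorithm which turns a first order formula over the ordered field $\R$, with rational coefficients, into an equivalent formula without quantifiers.
\item If $Y\subset\R^k$ has complexity at most $c$, then every union of connected components of $Y$, and the closure of such a union, has complexity bounded by a computable function of $k$ and $c$.
\end{enumerate}
\end{Th}

We also use the B\'ezout inequality \cite{H}. Every irreducible component of the zero set of $k$ complex polynomials of degree at most $e$ has degree at most $e^k$. The closure of its image under a linear projection satisfies the same bound.

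\begin{Def}
A {\bf counter machine} has two counters with values in $\{0,1,2,\ldots\}$ and finitely many states, one of which, $q_0$, is initial. Every state $q$ is of one of three kinds:
\begin{enumerate}
\item an adding state: add $1$ to the counter $i(q)$ and pass to the state $q^+$;
\item a testing state: if the counter $i(q)$ is zero, pass to the state $q^0$; otherwise subtract $1$ from it and pass to the state $q^-$;
\item a halting state.
\end{enumerate}
\end{Def}

\begin{Th}[Minsky \cite{Mi}, Chapter 14]\label{minsky}
There is a counter machine for which the set $\mathcal H$ of all $m\ge1$ such that it halts, when started in $q_0$ with counters $(m,0)$, is not recursive.
\end{Th}

We fix this machine and the set $\mathcal H$ for the rest of the paper.

A polynomial vector field $X$ on $\C^N$ is called {\bf triangular} if the coordinates can be ordered so that $X$ sends each of them to a polynomial in the preceding ones. Then every polynomial is annihilated by a power of $X$, and the flow $\exp(tX)(p)$ is polynomial in $(t,p)\in\C\times\C^N$.

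Finally, we need a domain with a point which no automorphism other than the identity fixes. If $k_1,\ldots,k_N\ge2$ are distinct integers, the automorphisms of $\{\sum|\zeta_j|^{2k_j}<1\}$ are the rotations $\zeta_j\mapsto e^{i\vartheta_j}\zeta_j$ (Naruki \cite{Na}, Sunada \cite{Su}). After a translation this gives the following.

\begin{Prop}\label{rigid}
The bounded domain
$$B:=\Big\{\zeta\in\C^N \;\Big|\; \sum_{j=1}^N\big|\zeta_j+\tfrac12\big|^{2(j+1)}<1\Big\}$$
contains $0$, and the identity is its only automorphism which fixes $0$.
\end{Prop}

\section{Plan of the proofs}

Theorem~\ref{bounded} is proved in section~\ref{refl}. Two reflections in Segre varieties bound the degree of a biholomorphic map. After this, the existence of the map becomes a first order statement.

The proof of Theorem~\ref{main} has three steps. In section~\ref{mach} we write the run of the machine as a linear system of differential equations. It has a polynomial solution if the machine halts, and no entire solution otherwise. In section~\ref{one} we replace the system by one equation for one triangular vector field.

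In section~\ref{dom} we turn this equation into a pair of domains. Each of them is fibred over $B$. The general fibre is a line, as in Example~1, and one fibre is a hyperplane, as in Example~2. Away from the hyperplane the two domains are isomorphic over $B$. Any biholomorphic map differs from this isomorphism by affine maps of the lines, and its regularity along the hyperplane is expressed by our equation.

\section{Bounded domains}\label{refl}

\subsection{The degree of a biholomorphic map}

{\bf Proof of statement 1 in Theorem~\ref{bounded}.}
Let $f\colon D\to D'$ be biholomorphic, and let $r,r'$ be the defining polynomials. Let $p\in\partial D$ be a point at maximal distance from the origin. The Levi form of $\partial D$ at $p$ is definite. By Theorem~\ref{ext}, applied to $f$ and $f^{-1}$, the map $f$ is biholomorphic near $p$ and takes $\partial D$ into $\partial D'$. Hence the Levi form of $\partial D'$ at $f(p)$ is definite too. We number the coordinates so that $r_{z_n}(p,\bar p)\ne0$.

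Put $g(w):=\overline{f(\bar w)}$, and let $H$ be the germ at $(p,\bar p)$ of the complex hypersurface $\{r(z,w)=0\}$. The function $r'(f(z),g(w))$ vanishes on the maximally totally real submanifold $H\cap\{w=\bar z\}$, and therefore on $H$.

For $z',w'\in\C^n$ and an $n\times n$ matrix $M$, define the polynomials $G_j(z,w,z',M,w')$ by
$$G_n:=r'(z',w'),\qquad
G_j:=r'_{z'}(z',w')\,M\,\big(r_{z_n}(z,w)e_j-r_{z_j}(z,w)e_n\big),\quad j<n.$$
Here gradients are rows and $e_1,\ldots,e_n$ is the standard basis. The degrees are less than $2d$. The fields $r_{z_n}\partial_{z_j}-r_{z_j}\partial_{z_n}$ are tangent to $H$, so
\begin{equation}\label{G}
G\big(z,w,f(z),df(z),g(w)\big)=0\quad\hbox{on }H.
\end{equation}
The matrix $G_{w'}$ is invertible at the point corresponding to $(p,\bar p)$. Indeed, let $v$ be in its kernel. The last row shows that $\bar v$ is a complex tangent vector of $\partial D'$, and the other rows show that it lies in the kernel of the Levi form.

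Exchanging the roles of $z$ and $w$, we obtain $n$ polynomials $G^*(w,z,w',A,z')$ of degree less than $2d$. They vanish for $(z,w)\in H$, $w'=g(w)$, $A=dg(w)$, $z'=f(z)$, and $G^*_{z'}$ is invertible there.

Now apply the tangent fields $r_{z_n}\partial_{w_k}-r_{w_k}\partial_{z_n}$, $k=1,\ldots,n$, to (\ref{G}) and put $z=p$. For $r(p,w)=0$, $w'=g(w)$ and $A=dg(w)$ we get
\begin{equation}\label{TG}
r_{z_n}\big(G_{w_k}+G_{w'}Ae_k\big)
-r_{w_k}\big(G_{z_n}+G_{z'}\,\partial_{z_n}f(p)+G_M\,\partial_{z_n}df(p)\big)=0.
\end{equation}
The derivatives of $r$ are taken at $(p,w)$ and those of $G$ at $(p,w,f(p),df(p),w')$. We regard the $2$-jet of $f$ at $p$ as a constant. Then (\ref{TG}) consists of $n^2$ polynomial equations of degree at most $3d$ in $(w,w',A)$.

In the variables $(z,w,w',A,z')$ consider the $n^2+2n+2$ equations
$$r(p,w)=0,\quad r(z,w)=0,\quad G(p,w,f(p),df(p),w')=0,\quad (\ref{TG}),\quad G^*=0.$$
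At the point corresponding to $(p,\bar p)$, their Jacobian matrix with respect to $(w_n,z_n,w',A,z')$ is block triangular with invertible diagonal blocks. Near this point the set of solutions is therefore exactly the manifold
$$\{(z,w,g(w),dg(w),f(z))\mid (z,w)\in S\},\qquad S:=\{r(p,w)=r(z,w)=0\}.$$
It is an open piece of an irreducible component $V$ of the set of all solutions, and $\deg V\le(3d)^{n^2+2n+2}$.

Since the Levi form at $p$ is non-degenerate, the map $z\mapsto[r_w(z,\bar p)]\in\mathbb P^{n-1}$ is an immersion of the Segre variety $\{r(z,\bar p)=0\}$ at $p$. This variety has positive dimension. So it contains points $z$ arbitrarily close to $p$ for which $r_w(z,\bar p)$ and $r_w(p,\bar p)$ are linearly independent. At such a point $(z,\bar p)$ the projection of $S$ to the $z$-space is a submersion.

Hence the projection of our open piece of $V$ to the $(z,z')$-space lies in the graph of $f$ and contains an open part of it. The closure of the projection of $V$ is thus an irreducible variety of dimension $n$ which satisfies the required bound. By the identity theorem it contains the whole graph.
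\QED

\subsection{The algorithm}

{\bf Proof of statements 2 and 3 in Theorem~\ref{bounded}.}
One can quantify over all subsets of $\R^k$ of complexity at most $c$ in a first order formula. For this one quantifies over the coefficients of the polynomials and runs through the finitely many Boolean combinations.

By Theorem~\ref{tarski}, the components of $\{r<0\}$ have complexity at most some $c_1$ computable from $n$ and $d$. The component $D$ containing $a$ is the smallest set of complexity at most $c_1$ which contains $a$ and is open and closed in $\{r<0\}$. Thus ``$z\in D$'' is a first order condition on $(z,r,a)$. So is the condition that $D$ be bounded and $dr\ne0$ on $\partial D$.

Let $f\colon D\to D'$ be biholomorphic, with graph $\Gamma$. By statement 1, each component $f_j$ satisfies an irreducible equation $P_j(z,f_j(z))=0$ of degree at most $(3d)^{n^2+2n+2}$. The set
$$Y:=\{(z,z')\in D\times\C^n\mid P_j(z,z'_j)=0,\ \partial_{z'_j}P_j(z,z'_j)\ne0\hbox{ for all }j\}$$
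is locally a graph over $D$. Hence $\Gamma\cap Y$ is open and closed in $Y$. It is dense in $\Gamma$ because the $P_j$ are irreducible. So $\Gamma$ is the closure in $D\times\C^n$ of a union of components of $Y$, and its complexity is at most some $c_2$ computable from $n$ and $d$.

Consequently $D$ and $D'$ are biholomorphic if and only if some set of complexity at most $c_2$ is the graph of a bijection $D\to D'$ which is complex differentiable at every point. This is a first order condition on $(r,a,r',a')$, and it can be written down from $n$ and $d$. Both statements follow by elimination of quantifiers.
\QED

\section{The equations of a counter machine}\label{mach}

The simulation of counter machines by algebraic relations is a standard device, see for instance Umirbaev \cite{U}. We need a version which also excludes entire solutions. Let $s,t_1,t_2,u$ be the coordinates of $\C^4$.

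\begin{Prop}\label{system}
There is a finite matrix $(V_{lj})$ of vector fields on $\C^4$, each equal to $\partial_{t_1}$, to $\partial_{t_2}$ or to $a\,\partial_u$ with $a\in\Z[s,t_1,t_2]$, such that the system
\begin{equation}\label{sys}
\sum_jV_{1j}\psi_j=t_1^m,\qquad \sum_jV_{lj}\psi_j=0\quad(l>1)
\end{equation}
has a solution in $\Z[s,t_1,t_2,u]$ if $m\in\mathcal H$, and has no solution in entire functions if $m\notin\mathcal H$.
\end{Prop}

{\bf Proof.}
We take an unknown function $f_q(s,t_1,t_2)$ for every state $q$, and two more, $g_q$ and $h_q$, for every testing state. For the testing states we require
\begin{equation}\label{test}
f_q=g_q+t_{i(q)}h_q,\qquad \partial_{t_{i(q)}}g_q=0.
\end{equation}
For all states $q$ we require
\begin{equation}\label{step}
f_q-s\Big(\sum_{p^+=q}t_{i(p)}f_p+\sum_{p^0=q}g_p+\sum_{p^-=q}h_p\Big)=
\begin{cases}t_1^m,&q=q_0,\\ 0,&q\ne q_0,\end{cases}
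\end{equation}
where $p$ runs through the states of the appropriate kind.

Consider solutions in formal power series. By (\ref{test}), $g_q$ is the part of $f_q$ free of $t_{i(q)}$, and $h_q$ is the remaining part divided by $t_{i(q)}$. By (\ref{step}), the coefficients of $s^{k+1}$ in the $f_q$ are determined by those of $s^k$. Induction on $k$ shows that there is exactly one solution, namely
$$f_q=\sum_k s^k\,t_1^{n_1(k)}t_2^{n_2(k)}.$$
Here the machine is started with counters $(m,0)$, the sum is over the times $k$ at which it is in the state $q$, and $n_1(k),n_2(k)$ are the counters at time $k$. The run ends when a halting state is reached.

If $m\in\mathcal H$, the solution is polynomial. If $m\notin\mathcal H$, some $f_q$ has infinitely many coefficients equal to $1$ and is not entire.

Now denote all the unknowns by $F_j$. Each equation has one of the forms $\sum_ja_{lj}F_j=b_l$ and $\partial_{t_i}F_j=0$. Replace it by $\sum_ja_{lj}\partial_u\psi_j=b_l$ or $\partial_{t_i}\psi_j=0$ respectively. This is a system of the form (\ref{sys}). A solution $F$ gives the solution $\psi=uF$, and a solution $\psi$ gives the solution $F=\partial_u\psi|_{u=0}$.
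\QED

\section{Reduction to one vector field}\label{one}

The goal of this section is the following statement.

\begin{Prop}\label{field}
There exist a triangular vector field $\Delta$ on some $\C^N$ and a computable sequence of polynomials $\gamma_m$, all with rational coefficients, such that:
\begin{enumerate}
\item among the coordinates there are $x_1,x_2,y_1,y_2$ with $\Delta x_i=0$ and $\Delta y_i=x_i^2$;
\item $\Delta^2\gamma_m=0$ for all $m$;
\item if $m\in\mathcal H$, then $\gamma_m=\Delta\varphi_0+\kappa$ for some polynomials $\varphi_0,\kappa$ with $\Delta\kappa=0$;
\item if $\Delta\gamma_m-\Delta^2\varphi$ is divisible by $x_1^2$ for some function $\varphi$ holomorphic in a neighborhood of the hyperplane $\{x_2=0\}$, then $m\in\mathcal H$.
\end{enumerate}
\end{Prop}

\subsection{An equation modulo an ideal}

Take new variables $\alpha_{lj}$ and $\tau_j$, indexed like the $V_{lj}$ and the $\psi_j$. Put
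$$S:=\Q[\alpha,\tau,s,t_1,t_2,u],\qquad E:=\sum_{l,j}\alpha_{lj}V_{lj},\qquad b_m:=\alpha_{11}\tau_1t_1^m.$$
The field $E$ is triangular. Let $I\subset S$ be the ideal generated by the quadratic forms
\begin{equation}\label{gens}
\alpha_{lj}\tau_k\quad(k\ne j),\qquad \alpha_{lj}\tau_j-\alpha_{l1}\tau_1,\qquad \alpha_{lj}\alpha_{l'j'}.
\end{equation}
We denote these forms by $w_1,\ldots,w_e$. They are annihilated by $E$. Because of the forms of the third kind, $Eb_m\in I$.

\begin{Lemma}\label{modI}
If $m\in\mathcal H$, then $b_m\in E(S)+I$. Conversely, suppose that
\begin{equation}\label{bE}
b_m=E\phi+\sum_kw_k\phi_k,
\end{equation}
where $\phi$ and the $\phi_k$ are formal power series in $(\alpha,\tau)$ whose coefficients are entire functions on $\C^4$. Then $m\in\mathcal H$.
\end{Lemma}

{\bf Proof.}
If $\psi$ is a polynomial solution of (\ref{sys}), then modulo $I$
$$E\Big(\sum_k\tau_k\psi_k\Big)=\sum_{l,j,k}\alpha_{lj}\tau_kV_{lj}\psi_k\equiv\sum_l\alpha_{l1}\tau_1\sum_jV_{lj}\psi_j=b_m.$$
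For the converse, let $\psi_j$ be the coefficient of the monomial $\tau_j$ in $\phi$. For fixed $l$, take in (\ref{bE}) the sum over $j$ of the coefficients of the monomials $\alpha_{lj}\tau_j$. This operation kills every multiple of a form (\ref{gens}), and it sends $E\phi$ to $\sum_jV_{lj}\psi_j$. Thus $\psi$ is an entire solution of (\ref{sys}), and Proposition~\ref{system} applies.
\QED

\subsection{Removal of the ideal}

Take further variables $x_1,\ldots,x_4$, $y_1,\ldots,y_4$, $\eta_1,\ldots,\eta_e$. Put $R:=S[x,y,\eta]$, $\eps:=x_1x_2x_3x_4$ and
$$\delta_0:=\sum_{i=1}^4x_i^2\,\partial_{y_i}+\sum_{k=1}^ew_k\,\partial_{\eta_k},\qquad \delta:=\delta_0+\eps E.$$
The field $\delta$ is triangular. Its shape is borrowed from Roberts' counterexample to Hilbert's fourteenth problem \cite{Rob} and its generalizations \cite{KM,Ku}. The point is that $\eps$ does not lie in the ideal $(x_1^2,\ldots,x_4^2)$, while $\eps^2$ lies in its fourth power.

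\begin{Lemma}\label{lift}
We have $\eps I\subset\delta(R)$ and $\eps^2I\subset\delta^2(R)$.
\end{Lemma}

{\bf Proof.}
Consider the auxiliary ring $\Q[a_0,\ldots,a_4,y_0,\ldots,y_4]$, and give weight $1$ to the $a_i$ and weight $-1$ to the $y_i$. The operators $\partial_+:=\sum a_i\partial_{y_i}$ and $\partial_-:=\sum y_i\partial_{a_i}$ preserve the degree, and their commutator multiplies a monomial by its weight. So they define finite-dimensional representations of $\mathfrak{sl}_2$. It follows that for $k\ge1$ the operator $\partial_+$ maps the polynomials of weight $k-2$ onto those of weight $k$.

Starting with $U_1:=y_0$, we can therefore choose $U_2,U_3,\ldots$ so that
$$\partial_+U_{2j}=-a_1a_2a_3a_4\,U_{2j-1},\qquad \partial_+U_{2j+1}=-U_{2j},$$
where $U_{2j-1}$ has weight $-1$ and $U_{2j}$ has weight $1$.

Fix $k$ and substitute $a_0=w_k$, $y_0=\eta_k$ and $a_i=x_i^2$ for $i\ge1$. The substitution turns $\partial_+$ into $\delta_0$. Let $P_j\in R$ be the image of $U_j$ for even $j$, and $\eps$ times this image for odd $j$. Then
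$$EP_j=0,\qquad \delta_0P_1=\eps w_k,\qquad \delta_0P_{j+1}=-\eps P_j.$$
For $g\in S$ put
$$A:=\sum_{j\ge1}P_j\,E^{j-1}g,\qquad A':=-\sum_{j\ge1}j\,P_{j+1}\,E^{j-1}g.$$
The sums are finite since $E$ is triangular. For $h\in S$ we have $\delta(P_jh)=(\delta_0P_j)h+\eps P_jEh$. Hence
$$\delta A=\eps w_kg+\sum_{j\ge1}(\delta_0P_{j+1}+\eps P_j)E^jg=\eps w_kg$$
and
$$\delta A'=\eps\sum_{j\ge1}\big(j-(j-1)\big)P_jE^{j-1}g=\eps A.$$
Thus $\delta^2A'=\eps^2w_kg$, and both inclusions follow.
\QED

Since $Eb_m\in I$, Lemma~\ref{lift} gives $\chi_m\in R$ with $\delta^2\chi_m=\eps^2Eb_m$. Such a polynomial can be computed from $m$, for example by searching through $R$. We put
$$\beta_m:=\eps b_m-\delta\chi_m,\qquad\hbox{so that}\quad \delta\beta_m=0.$$
Let $\Lambda\cong\C^4$ be the subspace on which all variables except $s,t_1,t_2,u$ vanish.

\begin{Lemma}\label{beta}
If $m\in\mathcal H$, then $\beta_m\in\delta(R)$. Conversely, if $\beta_m-\delta\phi$ is divisible by $x_1^2$ for some $\phi$ holomorphic in a neighborhood of $\Lambda$, then $m\in\mathcal H$.
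\end{Lemma}

{\bf Proof.}
On $S$ we have $\delta=\eps E$. So the first statement follows from Lemmas~\ref{modI} and~\ref{lift}.

For the second, replace $\phi$ by $\phi+\chi_m$. Then
$$\eps b_m=\sum_ix_i^2\,\partial_{y_i}\phi+\sum_kw_k\,\partial_{\eta_k}\phi+\eps E\phi+x_1^2\phi'$$
with $\phi'$ holomorphic near $\Lambda$. Expand both sides in Taylor series along $\Lambda$. The coefficients are entire functions on $\Lambda$. Put $y=\eta=0$ and compare the coefficients of $x_1x_2x_3x_4$ in the expansion with respect to $x$. The terms with a factor $x_i^2$ do not contribute. We obtain an equation of the form (\ref{bE}), with $\phi|_{x=y=\eta=0}$ in place of $\phi$. By Lemma~\ref{modI}, $m\in\mathcal H$.
\QED

{\bf Proof of Proposition~\ref{field}.}
Take two last variables $\nu,\omega$ and put
$$\Delta:=\delta+\nu\,\partial_\omega,\qquad \gamma_m:=\omega\beta_m.$$
Then $\Delta\gamma_m=\nu\beta_m$, and statements 1 and 2 are clear.

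If $m\in\mathcal H$, write $\beta_m=\delta\phi$ with $\phi\in R$. Statement 3 holds with
$$\varphi_0=\tfrac12\,\omega\phi,\qquad \kappa=\tfrac12(\omega\beta_m-\nu\phi).$$

In the situation of statement 4, the function
$$\nu\beta_m-\big(\delta^2+2\nu\,\delta\,\partial_\omega+\nu^2\partial_\omega^2\big)\varphi$$
is divisible by $x_1^2$. Differentiate it with respect to $\nu$ and put $\nu=\omega=0$. We find that $\beta_m-\delta\phi$ is divisible by $x_1^2$ for
$$\phi:=\big(\delta\,\partial_\nu\varphi+2\,\partial_\omega\varphi\big)\big|_{\nu=\omega=0}.$$
This function is holomorphic near $\Lambda$, because $\Lambda\subset\{x_2=0\}$. By Lemma~\ref{beta}, $m\in\mathcal H$.
\QED

\section{Domains fibred by lines}\label{dom}

Let $\Delta$ be as in Proposition~\ref{field}. To every polynomial $\gamma$ on $\C^N$ with $\Delta^2\gamma=0$ we shall attach an algebraic domain $D(\gamma)\subset\C^{N+1}$, in such a way that the following holds.

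\begin{Prop}\label{equiv}
\begin{enumerate}
\item If $\gamma=\Delta\varphi_0+\kappa$ with polynomials $\varphi_0,\kappa$ and $\Delta\kappa=0$, then a holomorphic automorphism of $\C^{N+1}$ maps $D(\gamma)$ onto $D(0)$.
\item If $D(\gamma)$ is biholomorphic to $D(0)$, then $\Delta\gamma-\Delta^2\varphi$ is divisible by $x_1^4$ for some $\varphi$ holomorphic in a neighborhood of $\{x_2=0\}\subset\C^N$.
\end{enumerate}
\end{Prop}

Families of lines over one base which differ only in the way a special fibre is attached are familiar in affine geometry from the examples of Danielewski \cite{Da}. Here the total spaces have to be domains in $\C^{N+1}$.

\subsection{Construction of the domains}

For $i=1,2$ put
$$\Gamma_i:=x_i^2y_i\gamma-\tfrac12y_i^2\,\Delta\gamma,\qquad \sigma:=x_1^4\Gamma_2-x_2^4\Gamma_1.$$
Since $\Delta^2\gamma=0$, we have
\begin{equation}\label{Gi}
\Delta\Gamma_i=x_i^4\gamma,\qquad \Delta\sigma=0.
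\end{equation}
We write the points of $\C^{N+1}$ as $(p,z)$, with $p\in\C^N$ and $z\in\C$. Consider the vector field
$$X:=x_2^4\,\Delta+x_1^4\,\partial_z,\qquad
\exp(tX)(p,z)=\big(\exp(tx_2^4\Delta)(p),\ z+tx_1^4\big).$$

On $\Omega:=\{x_2\ne0\}$ the function $\theta:=y_2/x_2^6$ satisfies $X\theta=1$. Flowing for the time $-\theta$ gives a map
$$\pi\colon\Omega\to\Omega\cap\{y_2=0\}\cong\C^*\times\C^{N-1}$$
whose fibres are the orbits of $X$. The map $(\pi,\theta)$ is an isomorphism of $\Omega$ onto $\C^*\times\C^{N-1}\times\C$. The components of $\pi$ lie in $\Q[p,z,1/x_2]$. We order them so that $\pi_1=x_2$ and $\pi_N=z-x_1^4\theta$. Only $\pi_N$ involves $z$.

Fix $K\ge7$ so large that $x_2^K\pi_2,\ldots,x_2^K\pi_N$ are polynomials divisible by $x_2$. Define polynomial maps $\C^{N+1}\to\C^N$ by
$$F_0:=(x_2,\,x_2^K\pi_2,\ldots,x_2^K\pi_N),\qquad F_\gamma:=F_0+(0,\ldots,0,\,x_2^{K-4}\sigma).$$
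On $\Omega$ we have
\begin{equation}\label{Psi}
F_\gamma=F_0\circ\Psi,\qquad \Psi(p,z):=(p,\ z+\sigma/x_2^4).
\end{equation}
The map $\Psi$ is an automorphism of $\Omega$. It preserves $\theta$ and, by (\ref{Gi}), commutes with the flow of $X$. Therefore:

\begin{itemize}
\item[(a)] $(F_\gamma,\theta)$ maps $\Omega$ biholomorphically onto $\{\zeta_1\ne0\}\times\C$, and the fibres of $F_\gamma$ in $\Omega$ are the orbits of $X$;
\item[(b)] $F_\gamma$ maps the hyperplane $\{x_2=0\}$ to the point $0$.
\end{itemize}

With $B$ as in Proposition~\ref{rigid}, we define
\begin{equation}\label{Dg}
D(\gamma):=F_\gamma^{-1}(B)=\Big\{\sum_{j=1}^N\Big|\big((F_\gamma)_j+\tfrac12\big)^{j+1}\Big|^2<1\Big\}.
\end{equation}

\begin{Lemma}\label{isalg}
The set $D(\gamma)$ is a pseudoconvex algebraic domain containing $\{x_2=0\}$. Its boundary is CR-diffeomorphic to $\partial D(0)$.
\end{Lemma}

{\bf Proof.}
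By (b), $D(\gamma)$ contains the hyperplane. By (a), its dense subset $D(\gamma)\cap\Omega$ is biholomorphic to $B^*\times\C$, where $B^*:=B\setminus\{\zeta_1=0\}$. So $D(\gamma)$ is connected. The defining polynomial in (\ref{Dg}) is plurisubharmonic, hence $D(\gamma)$ is pseudoconvex.

The boundary lies in $\Omega$, where $F_\gamma$ is a submersion, and the defining polynomial of $B$ has no critical point on $\partial B$. Hence the polynomial in (\ref{Dg}) has none on $\partial D(\gamma)$. By (\ref{Psi}), $\Psi$ maps $\partial D(\gamma)$ onto $\partial D(0)$.
\QED

\subsection{Biholomorphic maps between the domains}

\begin{Lemma}\label{over}
Every biholomorphic map $\Phi\colon D(\gamma)\to D(0)$ satisfies $F_0\circ\Phi=F_\gamma$.
\end{Lemma}

{\bf Proof.}
The map $F_0\circ\Phi$ is bounded. By (a) and Liouville's theorem, on $D(\gamma)\cap\Omega$ it equals $h\circ F_\gamma$ for a holomorphic map $h\colon B^*\to B$. By Riemann's theorem $h$ extends to $B$. The extension takes values in $B$, by the maximum principle for the plurisubharmonic defining function of $B$. By continuity, $F_0\circ\Phi=h\circ F_\gamma$ on all of $D(\gamma)$.

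In the same way $F_\gamma\circ\Phi^{-1}=h'\circ F_0$ with $h'\colon B\to B$. Both $h'\circ h$ and $h\circ h'$ are the identity on $B^*$, so $h$ is an automorphism of $B$.

By (b), the fibre $F_0^{-1}(h(0))$ contains $\Phi(\{x_2=0\})$, which has dimension $N>1$. All fibres of $F_0$ over points other than $0$ are lines or empty. Thus $h(0)=0$, and $h$ is the identity by Proposition~\ref{rigid}.
\QED

{\bf Proof of Proposition~\ref{equiv}.}
We begin with statement 2. Let $\Phi\colon D(\gamma)\to D(0)$ be biholomorphic. By Lemma~\ref{over}, (\ref{Psi}) and (a), on $D(\gamma)\cap\Omega$ we have
$$\Phi(p,z)=\exp\big(T(p,z)X\big)\big(\Psi(p,z)\big),\qquad T:=\theta\circ\Phi-\theta.$$
Moreover, $\Phi$ maps every orbit of $X$ in $D(\gamma)\cap\Omega$ injectively into an orbit. An injective entire function of one variable is affine. Hence $\theta\circ\Phi$ is affine in $\theta$ on each orbit, that is,
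\begin{equation}\label{XT}
X^2T=0.
\end{equation}

The last component of $\Phi$ is $z\circ\Phi=z+\sigma/x_2^4+x_1^4T$. Put $\varphi:=T+\Gamma_2/x_2^4$. By the definition of $\sigma$,
$$x_1^4\varphi=z\circ\Phi-z+\Gamma_1.$$
The right-hand side is holomorphic on all of $D(\gamma)$. So $\varphi$ extends holomorphically to the complement of $\{x_1=x_2=0\}$ in $D(\gamma)$. This set has codimension two, and hence $\varphi$ extends to $D(\gamma)$.

By (\ref{XT}) and (\ref{Gi}),
$$X^2\varphi=x_2^4\,\Delta^2\Gamma_2=x_2^8\,\Delta\gamma.$$
On the other hand,
$$X^2\varphi=x_2^8\,\Delta^2\varphi+x_1^4\big(2x_2^4\,\Delta\partial_z\varphi+x_1^4\,\partial_z^2\varphi\big).$$
Therefore $x_1^4$ divides $x_2^8(\Delta\gamma-\Delta^2\varphi)$, and so it divides $\Delta\gamma-\Delta^2\varphi$. Since $D(\gamma)$ contains $\{x_2=0\}$, the restriction of $\varphi$ to $z=0$ has the required properties.

We turn to statement 1. The function
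$$\rho:=\frac{e^{-x_2^4\kappa}-1+x_2^4\kappa}{x_2^6}$$
is entire on $\C^N$, and $\Delta\rho=0$. Put
$$\varphi:=\varphi_0+y_2\rho,\qquad g:=x_2^4\varphi-\Gamma_2,\qquad \lambda:=e^{-x_2^4\kappa}.$$
Then $\Delta\lambda=0$ and
$$\Delta g=x_2^4\big(\Delta\varphi_0+x_2^2\rho-\gamma\big)=x_2^6\rho-x_2^4\kappa=\lambda-1.$$
Consequently $g(\exp(t\Delta)(p))=g(p)+t(\lambda(p)-1)$. It follows that the two entire maps
$$p\mapsto\exp\big(g(p)\Delta\big)(p),\qquad p\mapsto\exp\Big(-\frac{g(p)}{\lambda(p)}\,\Delta\Big)(p)$$
are inverse to each other. Thus
$$\Phi(p,z):=\Big(\exp\big(g(p)\Delta\big)(p),\ z+x_1^4\varphi-\Gamma_1\Big)$$
is a holomorphic automorphism of $\C^{N+1}$.

On $\Omega$ we have $\Phi(p,z)=\exp(TX)(\Psi(p,z))$ with $T=g/x_2^4$, because
$$\sigma/x_2^4+x_1^4T=x_1^4\varphi-\Gamma_1.$$
Hence $F_0\circ\Phi=F_\gamma$ on $\Omega$, and by continuity everywhere. So $\Phi$ maps $D(\gamma)$ onto $D(0)$.
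\QED

\subsection{End of the proof}

{\bf Proof of Theorem~\ref{main}.}
Let $n_0:=N+1$, with $N$ from Proposition~\ref{field}. That proposition remains true if we add coordinates which occur neither in $\Delta$ nor in the $\gamma_m$; for statement 4 one puts them equal to zero. So we may assume that $n=N+1$.

Put $D:=D(0)$ and $D_m:=D(\gamma_m)$. Formula (\ref{Dg}) gives the maps $Q$ and $Q_m$. They have rational coefficients, and $Q_m$ is computable from $m$. Statements 1 and 4 are contained in Lemma~\ref{isalg}.

If $m\in\mathcal H$, then statement 3 of Proposition~\ref{field} and statement 1 of Proposition~\ref{equiv} give an automorphism of $\C^n$ which maps $D_m$ onto $D$. If $D_m$ is biholomorphic to $D$, then statement 2 of Proposition~\ref{equiv} and statement 4 of Proposition~\ref{field} give $m\in\mathcal H$. This proves statement 3 and shows that
$$\{m\mid D_m\hbox{ is biholomorphic to }D\}=\mathcal H.$$
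By Theorem~\ref{minsky} this set is not recursive.
\QED

\begin{thebibliography}{99}

\bibitem{BER} M.~S.~Baouendi, P.~Ebenfelt, L.~P.~Rothschild, {\em Rational dependence of smooth and analytic CR mappings on their jets}, Math. Ann. {\bf 315} (1999).

\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy, {\em Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Da} W.~Danielewski, {\em On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{DL} J.~Denef, L.~Lipshitz, {\em Power series solutions of algebraic differential equations}, Math. Ann. {\bf 267} (1984).

\bibitem{DF} K.~Diederich, J.~E.~Forn\ae ss, {\em Proper holomorphic mappings between real-analytic pseudoconvex domains in $\C^n$}, Math. Ann. {\bf 282} (1988).

\bibitem{H} J.~Heintz, {\em Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. {\bf 24} (1983).

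\bibitem{KM} H.~Kojima, M.~Miyanishi, {\em On Roberts' counterexample to the fourteenth problem of Hilbert}, J. Pure Appl. Algebra {\bf 122} (1997).

\bibitem{Ku} S.~Kuroda, {\em A generalization of Roberts' counterexample to the fourteenth problem of Hilbert}, Tohoku Math. J. {\bf 56} (2004).

\bibitem{Mi} M.~Minsky, {\em Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Na} I.~Naruki, {\em The holomorphic equivalence problem for a class of Reinhardt domains}, Publ. Res. Inst. Math. Sci. {\bf 4} (1968).

\bibitem{Poi} H.~Poincar\'e, {\em Les fonctions analytiques de deux variables et la repr\'esentation conforme}, Rend. Circ. Mat. Palermo {\bf 23} (1907).

\bibitem{P1} B.~Poonen, {\em Automorphisms mapping a point into a subvariety} (with an appendix by M.~Aschenbrenner), arXiv:0902.3571.

\bibitem{P2} B.~Poonen, {\em Undecidable problems: a sampler}, in: Interpreting G\"odel: Critical Essays, Cambridge Univ. Press, 2014, 211--241.

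\bibitem{Rob} P.~Roberts, {\em An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra {\bf 132} (1990).

\bibitem{Ron} G.~Rond, {\em Real algebraic surfaces biholomorphically equivalent but not algebraically equivalent}, arXiv:2503.08957.

\bibitem{Sh} R.~Shafikov, {\em On boundary regularity of proper holomorphic mappings}, Math. Z. {\bf 242} (2002).

\bibitem{Su} T.~Sunada, {\em Holomorphic equivalence problem for bounded Reinhardt domains}, Math. Ann. {\bf 235} (1978).

\bibitem{Tr} T.~T.~Truong, {\em Bounded birationality and isomorphism problems are computable}, arXiv:1801.00901.

\bibitem{U} U.~Umirbaev, {\em Algorithmic problems for differential polynomial algebras}, arXiv:1509.07230.

\bibitem{W} S.~M.~Webster, {\em On the mapping problem for algebraic real hypersurfaces}, Invent. Math. {\bf 43} (1977).

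\bibitem{Z} D.~Zaitsev, {\em On the automorphism groups of algebraic bounded domains}, Math. Ann. {\bf 302} (1995).

\end{thebibliography}
\end{document}
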